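\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tb}{\tilde{\beta}}

\begin{document}

\title[Invariant tensors and Yang-Baxter equations]{Invariant tensors,
extended $\calo$-operators and associative Yang-Baxter equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bai, Guo and Ni that identifies
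solutions of the extended associative Yang-Baxter equation having invariant
symmetric part with extended $\calo$-operators. One tensor identity removes
the symmetric part, and what remains is the definition of such an operator.
Together with a cyclic symmetry, this also gives their theorems on semidirect
products and on the generalized associative Yang-Baxter equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Yang-Baxter equation can be read as a condition on a tensor or as a
condition on a linear map. For Lie algebras the second reading was developed
by Semenov-Tian-Shansky~\cite{Se} and Kupershmidt~\cite{Ku}. For associative
algebras, Aguiar introduced the equation and obtained Rota-Baxter operators
from its solutions~\cite{Ag1,Ag2,Ag3}. Bai~\cite{Bai2} described the
skew-symmetric solutions by $\calo$-operators, and Bai, Guo and Ni~\cite{BGN}
described all solutions with invariant symmetric part by extended
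$\calo$-operators.

Our purpose is to simplify the proof of this last result. We dispose of the
symmetric part before passing from tensors to linear maps. After that, no
operator identity has to be expanded or transformed.

\smallskip
\noindent{\bf Notations: }
The ground field $\bfk$ has characteristic different from $2$. Algebras are
associative, but need be neither unital nor finite dimensional. Module actions
are written by juxtaposition. Results of~\cite{BGN} are numbered as in its
arXiv version.

\subsection{Associative Yang-Baxter equations}

Let $A$ be an algebra and $p=\sum_n x_n\ot y_n\in A\ot A$. Put
$p^t=\sum_n y_n\ot x_n$. For distinct $i,j\in\{1,2,3\}$, let $p_{ij}$ be the
threefold tensor with $x_n$ in position $i$, with $y_n$ in position $j$ and
with a formal unit in the remaining position, summed over $n$. Thus
$p_{ji}=(p^t)_{ij}$. Tensors are multiplied position by position.

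\begin{defn}
For $r\in A\ot A$, put
\[
Y(r)=r_{12}r_{13}+r_{13}r_{23}-r_{23}r_{12}.
\]
\begin{enumerate}
\item The {\bf associative Yang-Baxter equation (AYBE)} is $Y(r)=0$. The
{\bf extended equation (EAYBE) of mass $\varepsilon\in\bfk$} is
\[
Y(r)=\varepsilon\,(r_{13}+r_{31})(r_{23}+r_{32}).
\]
\item A symmetric tensor $\beta\in A\ot A$ is {\bf invariant} if
\begin{equation}\label{eq:inv}
\beta\,(x\ot 1)=(1\ot x)\,\beta,\quad \forall x\in A.
\end{equation}
\end{enumerate}
\end{defn}

\subsection{Extended $\calo$-operators}

\begin{defn}[\cite{BGN}]\label{de:ext}
Let $V$ be an $A$-bimodule and let $\alpha,\beta:V\to A$ be linear. Put
\[
\Omega_\alpha(u,v)=\alpha(u)\alpha(v)-\alpha\big(\alpha(u)v+u\alpha(v)\big),
\quad u,v\in V.
\]
\begin{enumerate}
\item The map $\alpha$ is an {\bf $\calo$-operator} (of weight zero) if
$\Omega_\alpha=0$.
\item The map $\beta$ is {\bf balanced} if $\beta(u)v=u\beta(v)$ for all
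$u,v\in V$.
\item Let $\kappa\in\bfk$ and let $\beta$ be a bimodule homomorphism, balanced
if $\kappa\neq0$. Then $\alpha$ is an {\bf extended $\calo$-operator with
modification $\beta$ of mass $\kappa$} if
\begin{equation}\label{eq:ext}
\Omega_\alpha(u,v)=\kappa\,\beta(u)\beta(v),\quad\forall u,v\in V.
\end{equation}
\end{enumerate}
\end{defn}

The dual $V^*$ of a bimodule is a bimodule under
\begin{equation}\label{eq:dual}
\pair{xf}{v}=\pair{f}{vx},\quad \pair{fx}{v}=\pair{f}{xv},
\quad x\in A,\ f\in V^*,\ v\in V.
\end{equation}
For $V=A$ this is the bimodule written $(A^*,R^*,L^*)$ in~\cite{BGN}. We
regard $p=\sum_n x_n\ot y_n$ as the linear map
\[
p:A^*\to A,\quad p(a)=\sum_n\pair{a}{x_n}y_n.
\]
When $A$ is finite dimensional, every linear map $A^*\to A$ comes from exactly
one tensor.

\begin{theorem}[Bai, Guo and Ni]\label{thm:main}
Let $A$ be an algebra and let $r\in A\ot A$. Put $\alpha=(r-r^t)/2$ and
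$\beta=(r+r^t)/2$.
\begin{enumerate}
\item\label{it:one} The tensor $r$ solves the AYBE if and only if
\[
r(a)r(b)=r\big(r(a)b-a\,r^t(b)\big),\quad\forall a,b\in A^*.
\]
\item\label{it:two} Assume that $\beta$ is invariant or, equivalently, that
$\beta:A^*\to A$ is a bimodule homomorphism. For each $\kappa\in\bfk$, the
tensor $r$ solves the EAYBE of mass $(\kappa+1)/4$ if and only if
$\alpha:A^*\to A$ is an extended $\calo$-operator with modification $\beta$ of
mass $\kappa$.
\end{enumerate}
In particular, under the assumption of Item~{\rm(\ref{it:two})} the AYBE
corresponds to $\kappa=-1$, and a skew-symmetric tensor solves the AYBE if and
only if it is an $\calo$-operator.
\end{theorem}

This is~\cite[Theorems 1.4 and 3.5]{BGN}, where $A$ is assumed to be finite
dimensional.

\subsection{Earlier proofs and the present approach}

The proof in~\cite{BGN} begins by turning $Y(r)$ into an operator expression
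and invariance into three operator identities. To get from $r$ to $\alpha$, it
constructs auxiliary algebra structures on $A^*$, rewrites the AYBE as an
$\calo$-operator relation of weight one, and expands that relation in $\alpha$
and $\beta$ (Theorem~2.14 and Corollaries~2.15, 3.4 and~3.6 there). The
operator approach has since been applied to the nonhomogeneous
equation~\cite{BGGZ} and to Lie, Poisson, perm and Jordan
algebras~\cite{BGN2,LL,ZL,LHL}. The shortest version of the expansion that we
know is that of Lu, Hou and Lin~\cite[Section 2.2]{LHL}. Transcribed to
associative algebras, it avoids the auxiliary structures but still takes two
steps after the translation. The balance identity is used to simplify the
argument $r(a)b-a\,r^t(b)$, and the two module identities are then used to
cancel the mixed terms.

We replace these steps by the identity
\[
Y(\alpha+\beta)=Y(\alpha)+\beta_{13}\beta_{23},
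\]
which follows directly from Eq.~\eqref{eq:inv}. It turns the EAYBE into
$Y(\alpha)=\kappa\beta_{13}\beta_{23}$, and this is Eq.~\eqref{eq:ext} term by
term. The three operator identities play no part in the equivalence of the two
equations. They are recorded only because Definition~\ref{de:ext} requires
them of a modification.

The ideas involved have well-known sources. The displayed identity is the
associative counterpart of the splitting used to pass from the classical to
the modified classical Yang-Baxter equation; see~\cite{Dr}
and~\cite[Chapter 2]{CP}. Moving factors across an invariant tensor is a
familiar device for the permutation matrix and for Casimir elements of
Frobenius algebras~\cite{BFS}, and Aguiar~\cite{Ag3} used the invariance of
the symmetric part to compare the associative and classical equations. The
evaluation that proves Item~(\ref{it:one}) is the one in~\cite{BGN}, and the
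semidirect product construction below comes from~\cite{Bai1,Bai2,BGN}. Our
contribution lies in the proofs, which do not rely on any of these works.

\subsection{Layout of the paper}

Section~\ref{sec:aybe} contains the whole proof of Theorem~\ref{thm:main}. The
later sections apply it to the other Yang-Baxter correspondences
of~\cite{BGN}. Section~\ref{sec:general} deals with arbitrary bimodules and
Section~\ref{sec:gaybe} with the generalized equation.

\section{Extended $\calo$-operators and AYBE}\label{sec:aybe}

We prove two lemmas on invariant tensors in Section~\ref{ss:inv} and deduce
Theorem~\ref{thm:main} in Section~\ref{ss:proof}. The description by operators
of weight one follows as a corollary in Section~\ref{ss:weight}.

\subsection{Invariant tensors}\label{ss:inv}

Let $\beta$ be symmetric and invariant. Eq.~\eqref{eq:inv} says that a factor
in position $i$ passes to position $j$ when it crosses
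$\beta_{ij}=\beta_{ji}$. Thus, for $p\in A\ot A$ and $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{eq:rule}
\beta_{ij}\,p_{ik}=p_{jk}\,\beta_{ij},\qquad
\beta_{ij}\,p_{ki}=p_{kj}\,\beta_{ij}.
\end{equation}

\begin{lemma}\label{le:key}
If $r=\alpha+\beta$ with $\alpha$ skew-symmetric and $\beta$ symmetric and
invariant, then $Y(r)=Y(\alpha)+\beta_{13}\beta_{23}$.
\end{lemma}

\begin{proof}
Replacing $r$ by $\alpha$ one factor at a time gives
\[
Y(r)-Y(\alpha)=(\beta_{12}r_{13}-r_{23}\beta_{12})
+(\alpha_{13}\beta_{23}-\beta_{23}\alpha_{12})
+(\alpha_{12}\beta_{13}+\beta_{13}r_{23}).
\]
By Eq.~\eqref{eq:rule}, the first two brackets vanish and the third equals
$\beta_{13}(\alpha_{32}+r_{23})=\beta_{13}\beta_{23}$.
\end{proof}

The next lemma, which is~\cite[Lemma 3.2]{BGN}, matches the two terminologies.

\begin{lemma}\label{le:dict}
For a symmetric tensor $\beta$, being invariant, being balanced and being a
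bimodule homomorphism $A^*\to A$ are equivalent.
\end{lemma}

\begin{proof}
For $a,b\in A^*$ and $x\in A$, Eq.~\eqref{eq:dual} and symmetry give
\begin{equation}\label{eq:rows}
\begin{alignedat}{3}
\pair{a\ot b}{(1\ot x)\beta}&=\pair{\beta(a)b}{x}
 &&=\pair{b}{x\beta(a)}&&=\pair{a}{\beta(bx)},\\
\pair{a\ot b}{\beta\,(x\ot 1)}&=\pair{a\beta(b)}{x}
 &&=\pair{b}{\beta(xa)}&&=\pair{a}{\beta(b)x}.
\end{alignedat}
\end{equation}
Read in the four columns in turn, equality of the two rows is invariance,
balance, left linearity and right linearity.
\end{proof}

\subsection{Extended $\calo$-operators and EAYBE}\label{ss:proof}

For $T\in A^{\ot3}$ and $a,b\in A^*$, write
$T(a,b)=(a\ot b\ot\mathrm{id})T\in A$. These values determine $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\ref{it:one}) For $r=\sum_n x_n\ot y_n$, the products $r_{13}r_{23}$,
$r_{23}r_{12}$ and $r_{12}r_{13}$ are
\[
\sum_{m,n}x_m\ot x_n\ot y_my_n,\qquad
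\sum_{m,n}x_m\ot x_ny_m\ot y_n,\qquad
\sum_{m,n}x_mx_n\ot y_m\ot y_n.
\]
By Eq.~\eqref{eq:dual}, their values at $(a,b)$ are $r(a)r(b)$, $r(r(a)b)$ and
$r(a\,r^t(b))$. Hence
\begin{equation}\label{eq:value}
Y(r)(a,b)=r(a)r(b)-r\big(r(a)b-a\,r^t(b)\big).
\end{equation}

\noindent
(\ref{it:two}) The EAYBE of mass $(\kappa+1)/4$ reads
$Y(r)=(\kappa+1)\beta_{13}\beta_{23}$. By Lemma~\ref{le:key}, it is
equivalent to
\begin{equation}\label{eq:tensor}
Y(\alpha)=\kappa\,\beta_{13}\beta_{23}.
\end{equation}
By Eq.~\eqref{eq:value} and $\alpha^t=-\alpha$, the value of the left side at
$(a,b)$ is $\Omega_\alpha(a,b)$. That of the right side is
$\kappa\beta(a)\beta(b)$. So Eq.~\eqref{eq:tensor} is Eq.~\eqref{eq:ext}. The
conditions on $\beta$ in Definition~\ref{de:ext} hold by Lemma~\ref{le:dict}.
\end{proof}

\begin{remark}
No product of three elements of $A$ has occurred. Therefore
Theorem~\ref{thm:main} and its proof hold for an arbitrary bilinear
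multiplication, with the actions on $A^*$ defined by Eq.~\eqref{eq:dual}. For
a Lie bracket, $Y(r)=0$ is the classical Yang-Baxter equation and $xa$ is the
coadjoint action. The theorem applies equally to a Jordan product and to each
of the two operations of a Poisson algebra.
\end{remark}

\subsection{The case of $\calo$-operators of weight one}\label{ss:weight}

An {\bf $A$-bimodule $\bfk$-algebra} is a bimodule $V$ with an associative
product $\circ$ such that, for $x\in A$ and $u,v\in V$,
\[
x(u\circ v)=(xu)\circ v,\quad (u\circ v)x=u\circ(vx),\quad
(ux)\circ v=u\circ(xv).
\]
A linear map $\gamma:V\to A$ is an {\bf $\calo$-operator of weight one} if
$\Omega_\gamma(u,v)=\gamma(u\circ v)$ for all $u,v\in V$. We recover the
remaining equivalences of~\cite[Corollary 3.6]{BGN}.

\begin{coro}
Let $r=\alpha+\beta$ be as in Lemma~\ref{le:key}. Put $r_\pm=\alpha\pm\beta$,
so that $r_+=r$ and $r_-=-r^t$, and put
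\[
a*b=r(a)b-a\,r^t(b),\qquad a\circ_\pm b=\mp2\beta(a)b,\qquad a,b\in A^*.
\]
For either sign, $(A^*,\circ_\pm)$ is an $A$-bimodule $\bfk$-algebra and the
following are equivalent.
\begin{enumerate}
\item The tensor $r$ solves the AYBE.
\item We have $r_\pm(a*b)=r_\pm(a)r_\pm(b)$ for all $a,b\in A^*$.
\item The map $r_\pm$ is an $\calo$-operator of weight one on
$(A^*,\circ_\pm)$.
\end{enumerate}
\end{coro}

\begin{proof}
Lemma~\ref{le:key} gives $Y(r_+)=Y(r_-)$. Since $\beta$ is balanced,
\[
a*b=r_\pm(a)b-a\,r_\pm^t(b)=r_\pm(a)b+a\,r_\pm(b)+a\circ_\pm b.
\]
So the equivalences follow from Eq.~\eqref{eq:value} for $r_\pm$. It suffices
to check the axioms for $a\circ b=\beta(a)b=a\beta(b)$. Both $(a\circ b)\circ c$
and $a\circ(b\circ c)$ equal $\beta(a)b\beta(c)$. In the other three axioms,
both sides equal $xa\beta(b)$, $\beta(a)bx$ and $\beta(a)xb$ respectively.
\end{proof}

\section{Extended $\calo$-operators on general bimodules}\label{sec:general}

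We now pass from $A^*$ to any finite dimensional bimodule $V$. A grading and a
cyclic symmetry take the place of the componentwise computations
in~\cite[Section 3.4]{BGN}.

\subsection{Semidirect products and cyclic tensors}

Let $\hat A=A\oplus V^*$ be the semidirect product, in which $A$ acts on $V^*$
by Eq.~\eqref{eq:dual} and $V^*V^*=0$. It is a graded algebra, with $A$ in
degree $0$ and $V^*$ in degree $1$. We grade its tensor powers by total
degree. In $\hat A^*=A^*\oplus V$, the actions of $A$ on $V$ are the original
ones.

Regard linear maps $\alpha,\beta:V\to A$ as elements of
$V^*\ot A\subseteq\hat A\ot\hat A$, and put
\[
\ta=\alpha-\alpha^t,\qquad \tb=\beta+\beta^t.
\]
These tensors have degree $1$. As maps $\hat A^*\to\hat A$, they restrict to
$\alpha$ and $\beta$ on $V$. So Eq.~\eqref{eq:value} gives
\begin{equation}\label{eq:restrict}
Y(\ta)(u,v)=\Omega_\alpha(u,v),\quad\forall u,v\in V.
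\end{equation}

\begin{lemma}\label{le:lift}
The tensor $\tb$ is invariant if and only if $\beta:V\to A$ is a balanced
bimodule homomorphism.
\end{lemma}

\begin{proof}
For homogeneous $z\in\hat A$, the tensor $(1\ot z)\tb-\tb\,(z\ot1)$ has degree
$1+\deg z$. So it suffices to pair it with $u\ot v$ when $z=f\in V^*$, and
with $u\ot b$ and $a\ot v$ when $z=x\in A$. Here $u,v\in V$ and $a,b\in A^*$.
By the last three columns of Eq.~\eqref{eq:rows}, applied in $\hat A$, the
results are
\[
\pair{f}{\beta(u)v-u\beta(v)},\quad
\pair{b}{x\beta(u)-\beta(xu)},\quad
\pair{a}{\beta(vx)-\beta(v)x}.\qedhere
\]
\end{proof}

Call a threefold tensor {\bf cyclic} if it is fixed by the permutation
$1\mapsto2\mapsto3\mapsto1$ of the positions.

\begin{lemma}\label{le:cyclic}
The tensor $Y(\ta)$ is cyclic. If $\tb$ is invariant, then $\tb_{13}\tb_{23}$
is cyclic.
\end{lemma}

\begin{proof}
Skew-symmetry gives
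$Y(\ta)=\ta_{12}\ta_{13}+\ta_{23}\ta_{21}+\ta_{31}\ta_{32}$. The permutation
takes $\tb_{13}\tb_{23}=\tb_{31}\tb_{32}$ to $\tb_{12}\tb_{13}$, which is the
same tensor by Eq.~\eqref{eq:rule}.
\end{proof}

\subsection{Solutions of the EAYBE in a semidirect product}

\begin{theorem}\label{thm:semi}
Let $\alpha:V\to A$ be linear, let $\beta:V\to A$ be a balanced bimodule
homomorphism and let $\kappa\in\bfk$. For either sign, the following are
equivalent.
\begin{enumerate}
\item The map $\alpha$ is an extended $\calo$-operator with modification
$\beta$ of mass $\kappa$.
\item The map $\ta$ is an extended $\calo$-operator with modification $\tb$ of
mass $\kappa$.
\item The tensor $\ta\pm\tb$ solves the EAYBE of mass $(\kappa+1)/4$ in
$\hat A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:lift} and the proof of Theorem~\ref{thm:main}, Items~(ii)
and~(iii) both say that $T=Y(\ta)-\kappa\tb_{13}\tb_{23}$ vanishes. Since $T$
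has degree $2$, it lies in the sum of $V^*\ot V^*\ot A$ and its two cyclic
shifts. By Lemma~\ref{le:cyclic}, it vanishes exactly when its component in
$V^*\ot V^*\ot A$ does, that is, when $T(u,v)=0$ for all $u,v\in V$. By
Eq.~\eqref{eq:restrict}, this is Item~(i).
\end{proof}

\begin{remark}
This is the correspondence of~\cite[Theorem 3.16 and Corollary 3.17(i)]{BGN}.
Our $\ta$ is the negative of the tensor used there, which does not affect the
statement. For $\kappa\neq0$, the hypothesis on $\beta$ is implied by Item~(i)
and, by Lemmas~\ref{le:dict} and~\ref{le:lift}, also by Item~(ii). For
$\kappa=0$, Eq.~\eqref{eq:ext} does not involve the modification, and one may
take $\beta=0$ in comparing these two items.
\end{remark}

\section{Extended $\calo$-operators and the generalized equation}
\label{sec:gaybe}

The same tools give the results of~\cite{BGN} on the generalized equation,
without the coproduct through which they are proved there.

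\subsection{The generalized associative Yang-Baxter equation}

\begin{defn}
The {\bf generalized associative Yang-Baxter equation (GAYBE)} for
$r\in A\ot A$ is
\[
(1\ot1\ot x)\,Y(r)=Y(r)\,(x\ot1\ot1),\quad\forall x\in A.
\]
\end{defn}

\begin{prop}[{\cite[Corollary 4.5]{BGN}}]
If $r$ has invariant symmetric part $\beta$ and solves the EAYBE of some mass,
then $r$ solves the GAYBE.
\end{prop}

\begin{proof}
The tensor $Y(r)$ is a scalar multiple of $\beta_{13}\beta_{23}$. By
Eq.~\eqref{eq:inv}, we have $(1\ot1\ot x)\beta_{13}=\beta_{13}(x\ot1\ot1)$,
and $x\ot1\ot1$ commutes with $\beta_{23}$.
\end{proof}

\subsection{Solutions of the GAYBE in a semidirect product}

We keep the notations of Section~\ref{sec:general}.

\begin{theorem}[{\cite[Theorem 4.7]{BGN}}]
Let $\alpha:V\to A$ be linear and write $\Omega=\Omega_\alpha$. Then $\ta$
solves the GAYBE in $\hat A$ if and only if, for all $u,v,w\in V$ and
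$x\in A$,
\begin{align*}
x\Omega(u,v)&=\Omega(xu,v), & \Omega(u,vx)&=\Omega(u,v)x,\\
\Omega(ux,v)&=\Omega(u,xv), & \Omega(u,v)w&=u\Omega(v,w).
\end{align*}
\end{theorem}

\begin{proof}
For $\xi,\eta,\zeta\in\hat A^*$, put
$F(\xi,\eta,\zeta)=\pair{\xi\ot\eta\ot\zeta}{Y(\ta)}$. This form is cyclic by
Lemma~\ref{le:cyclic}, and $F(u,v,\zeta)=\pair{\zeta}{\Omega(u,v)}$ by
Eq.~\eqref{eq:restrict}. By Eq.~\eqref{eq:dual}, the GAYBE says that
\[
F(\xi,\eta,\zeta z)=F(z\xi,\eta,\zeta),\quad
\forall \xi,\eta,\zeta\in\hat A^*,\ z\in\hat A.
\]
We may take $z$ homogeneous and each of $\xi,\eta,\zeta$ in $A^*$ or in $V$.
Since $Y(\ta)$ has degree $2$, both sides vanish unless exactly $2+\deg z$ of
$\xi,\eta,\zeta$ lie in $V$. With $c\in A^*$ and $f\in V^*$, the remaining
cases are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
(\xi,\eta,\zeta;z) & F(\xi,\eta,\zeta z) & F(z\xi,\eta,\zeta)\\ \hline
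(u,v,c;x) & \pair{c}{x\Omega(u,v)} & \pair{c}{\Omega(xu,v)}\\
(c,u,v;x) & \pair{c}{\Omega(u,vx)} & \pair{c}{\Omega(u,v)x}\\
(v,c,u;x) & \pair{c}{\Omega(ux,v)} & \pair{c}{\Omega(u,xv)}\\
(u,v,w;f) & \pair{f}{\Omega(u,v)w} & \pair{f}{u\Omega(v,w)}
\end{array}
\]
and the four rows give the four stated identities.
\end{proof}

\end{document}
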